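# Two-Scale Annihilation without Reflection Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time kinetics of $A+A\to0$ on a chain where right-movers hop at rate $a_+$ and left-movers at rate $a_-$. For any rates, any initial composition, and any initial density up to $1/2$, we prove that only two decay laws occur. Either one species wins and the density decays as $t^{-1/2}$, or the mixture is critical and the density is asymptotic to $\Gamma(\tfrac14)[2\pi^3(a_++a_-)]^{-1/2}(a_+a_-)^{-1/8}\,t^{-3/4}$. Critical compositions exist for every pair of rates. Near them, the decay passes through the three stages $t^{-3/4}$, $t^{-1/4}$ and $t^{-1/2}$. The proof combines an exact factorization of survival probabilities with a contraction argument that replaces the missing symmetry.

---

In one dimension, the reaction $A+A\to0$ is governed by fluctuations. The concentration falls as $t^{-1/2}$ when the particles diffuse [1], and also when equal numbers of them move ballistically with velocities $\pm v$ [2]. Ben-Naim, Redner and Krapivsky [3], building on [4], found by scaling arguments and simulation that the two mechanisms together give the faster decay $(Dv^2t^3)^{-1/4}$. Biswas, Larralde and Leyvraz [5,6] traced this law to a fractal set of survivors. They also argued that a small excess of one species turns it first into a $t^{-1/4}$ decay, of the kind studied by Alemany [7], and then into $t^{-1/2}$. These treatments are heuristic, leave the amplitude open, and assume that the two species move as mirror images of each other.

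This letter gives a rigorous treatment that needs no such symmetry. Each site of the infinite chain is occupied independently with probability $c_0\in(0,\frac12]$. A particle has type $+$ with probability $p$ and type $-$ otherwise. A $+$ particle hops right at rate $a_+>0$, a $-$ particle hops left at rate $a_->0$, and any two particles on the same site annihilate. The species thus have speeds $a_\pm$ and diffusivities $a_\pm/2$. Write $V=a_++a_-$, let $c=c_++c_-$ be the concentration, and let $\simeq$ mean that a ratio tends to 1.

We prove that there are thresholds $0<p_1\le p_2<1$, depending on $a_\pm$ and $c_0$, with the following properties. For $p>p_2$,

$$c_+(t)\simeq(4\pi a_+t)^{-1/2},\qquad c_-(t)=O(1/t),\tag{1}$$

and the roles are reversed for $p<p_1$. For $p_1\le p\le p_2$,

$$c(t)\simeq2c_+(t)\simeq2c_-(t)\simeq\frac{\Gamma(1/4)}{\sqrt{2\pi^3V}}\;(a_+a_-)^{-1/8}\;t^{-3/4}.\tag{2}$$

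Thus the $t^{-3/4}$ law is a critical law that survives the loss of symmetry. The setting of [3] is the special case $a_+=a_-$, $p=1/2$, which is critical by reflection.

A rough argument, not used in the proof, shows where the difficulty lies. We expect $c_\pm\sim P_\pm/\sqrt t$, where $P_\pm$ is the chance that an initial box of width $\sqrt t$ still has a $\pm$ survivor. The fate of a $+$ particle is decided on its right and that of a $-$ particle on its left, so the two events are nearly independent. Both occur where two domains recede from each other, which happens about once in a length $Vt$. Hence $P_+P_-\sim t^{-1/2}$ and $c_+c_-\sim t^{-3/2}$. Symmetry would now give the exponent $3/4$. Without it, we must show that an imbalance between the species either runs away or dies out completely.

In the proof, $t$ is large, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $a_\pm$ and $c_0$. We drop the species index from formulas valid for both species, and round noninteger subscripts down.

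We first trade annihilation for coalescence. Occupy the sites with probability $q=2c_0$, keeping $p$ and the hopping rules. Like particles now merge on contact. Unlike particles fight a *duel*, whose single survivor is chosen by a fair coin and keeps its direction. If $C_\pm$ are the concentrations in this process, then

$$c_\pm(t)=\tfrac12C_\pm(t).\tag{3}$$

To see this, give each particle an independent fair bit. After a collision, let the outgoing particle carry the sum of the two bits modulo 2. Let the $-$ particle win a duel exactly when its bit is 1. The winner and the new bit are independent fair coins, so we obtain the coalescing process, and the current bits remain independent and fair given its history. The particles with bit 1 perform the original annihilation process. This adapts Arratia's thinning relation [8]. Coalescence with a random choice of direction was studied, without diffusion, in [9,10].

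To construct the coalescing process, put Poisson clocks of rates $a_\pm$ at every site and attach a coin to each ring. When a $\pm$ clock rings, a $\pm$ particle at that site hops, and the coin settles any resulting duel. Let $X_k(t)$ and $Y_k(t)$ be the paths from site $k$ that obey the $+$ and $-$ clocks, respectively. A $+$ particle initially at $k$ defines a *label* $k$, which follows $X_k$ and is *alive* until the particle carrying it loses a duel. Labels of type $-$ are defined similarly. We use three properties and their mirror images.

(a) Order the states of a site by $-<0<+$. Every ring acts monotonically, so ordered configurations stay ordered. A $+$ label that is alive in the lower configuration is alive in the upper one.

(b) The fate of the $+$ label $k$ depends only on the initial states, clocks and coins at sites $\ge k$, and in fact only on events at or ahead of $X_k$. Indeed, $-$ particles behind it move away, and $+$ particles can only merge with it.

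(c) While the $+$ label $k$ is alive, no $-$ particle lies in $[k,X_k]$. The sites left of $k$ therefore evolve as if the sites $\ge k$ had been empty, and a $+$ label that has reached site $k$ stays alive.

These properties yield an exact factorization. Isolate a block of $n$ sites by emptying the rest of the chain, and call a label *free* if it leaves the block alive. Freeness depends only on the data inside the block. Let $s_n^+$ be the probability that the first site carries a free $+$ label, and $\ell_n^+$ the probability that there is no free $+$ label. Define $s_n^-,\ell_n^-$ by reflection, and put $s_0=\ell_0=1$.

By (b) and (c), the free $+$ labels of an isolated half-line, read from its right end, form a renewal process. This is an exact version of the leader and follower picture of [5]. Its gaps $G$, possibly infinite, satisfy $P(G>k)=\ell_k$, and $s_n$ is the probability of a renewal at distance $n$. Denoting generating functions by hats,

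$$\hat s(z)=\frac1{1-Ez^G}=\frac1{(1-z)\,\hat\ell(z)}.\tag{4}$$

Moreover, a block has no free $+$ label exactly when it is empty or its rightmost particle is a free $-$ label. Sufficiency follows from (c). For necessity, consider the sites to the right of the last free $-$ label, or the whole block if there is none. By (c), they evolve as an isolated block. If they contain a particle, they have a free label, because collisions never remove all particles. That label can only be of type $+$. Therefore

$$\hat\ell^\pm=\frac{\hat s^\mp}{1-(1-q)z},\qquad\text{and so}\qquad\sum_{k=0}^ns_k^+s_{n-k}^-=q\quad(n\ge1).\tag{5}$$

This is an analogue of the Wiener–Hopf factorization for random walks [11]. Put $U(x)=\int_0^xs_y\,dy$ and $M(n)=\sum_{k<n}\ell_k=E\min(G,n)$. Summing (5) gives, for $x,n\ge1$,

$$U_+(x)U_-(x)\asymp x,\qquad M_\pm(n)=\frac{U_\mp(n)}q+O(1),\qquad M_\pm(n)\asymp U_\mp(n).\tag{6}$$

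We next relate block length to time. Let $\sigma_\pm(t)$ be the density of live $\pm$ labels in the infinite system. Extending the block $[1,n]$ to the right affects its sites only by injecting $-$ particles. By (a), $s_n$ is therefore nonincreasing, so $U$ is concave. Also, label 1 lives at least as long in the block as in the infinite system.

In the block, label 1 is free if it is alive once $X_1$ has passed $Y_n$. Its status is the same in both systems until $X_1$ meets $Y_{n+1}$. In time $t$, such paths approach each other by a Poisson number of steps with mean $Vt$. With $h=\sqrt t\ln t$, it follows that

$$s_{Vt+h}-O(t^{-2})\le\sigma(t)\le s_{Vt-h}+O(t^{-2}).\tag{7}$$

In particular, $\sigma(t)\lesssim U(t)/t$.

Many labels share one particle, so we also need the probability $\psi_t(g)$ that two like paths at initial distance $g$ have not met by time $t$. Let $W_t$ be the walk that jumps in each direction at rate $a$. The reflection principle and the Bessel recurrence $P(W_t=m-1)-P(W_t=m+1)=\frac m{at}P(W_t=m)$ give

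$$\psi_t(g)=P(-g<W_t\le g)=\frac1{at}E\big[W_t\min(g,W_t);\,W_t>0\big].\tag{8}$$

They also give $-\partial_t\psi_t(g)=(g/t)P(W_t=g)\le\psi_t(g)/2t$. Thus $\psi_t$ decreases with $t$ while $\sqrt t\,\psi_t$ increases. The same holds for its average over a renewal gap,

$$\mu(t)=E\psi_t(G)=\frac1{at}E\big[W_tM(W_t);\,W_t>0\big]\asymp\frac1{U(\sqrt t)},\tag{9}$$

where the last step uses the concavity of $M$ and (6).

Now let $N(t,r)$ be the density of the set of sites $X_k(r)$, where $k$ ranges over the $+$ labels alive at time $t$, and likewise for $-$. Thus $C(t)=N(t,t)$. We claim that, for $t/2\le r\le2t$,

$$N(t,r)=\sigma(t)\mu(r)+O(e(t)),\qquad e(t)=t^{-1/30}\big[\sigma(t)\mu(t)+t^{-3/4}\big].\tag{10}$$

The issue is that survival of a label is correlated with its path. We first show that small displacements hardly matter. Paths started from a finite set $S$ with gaps $g_i$ occupy, on average,

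$$F_r(S)=1+\sum_i\psi_r(g_i)=\frac1{ar}E\big[W_rB_S(W_r);\,W_r>0\big]$$

sites at time $r$, with $F_r(\emptyset)=0$. Here $B_S(m)=m+\sum_i\min(g_i,m)$ is the number of sites covered by intervals of $m$ sites attached to the points of $S$. This function is concave. If $S'$ arises from $S$ by a common shift and individual displacements of at most $b$, then $B_{S'}(m)\le B_S(m+2b)\le(1+2b/m)B_S(m)$, and conversely. Since $F_r(S)\asymp B_S(\sqrt r)/\sqrt r$,

$$F_r(S')=F_r(S)\big[1+O(b/\sqrt r)\big]\qquad(b\le\sqrt r).\tag{11}$$

To prove (10), take $H=\lfloor t^{4/5}\rfloor$, $\tau=2H/a$ and $b=t^{2/5}\ln t$. Let $S$ be the set of $+$ labels in $[1,H]$ that are alive at time $t$, and let $Q$ be the number of their distinct positions $X_j(r)$. Counting each position by its leftmost label gives $HN(t,r)=EQ+O(1)$.

Outside an event of probability $O(t^{-2})$, every $X_j(u)$ with $1\le j\le H$ stays within $b$ of $j+au$ for $u\le\tau$, and strictly within $h/2$ of it for $u\le2t$. We may neglect this event, since all our counts are at most $H$. In particular, all these paths have left $[1,H]$ by time $\tau$.

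Let $G_j$ be the distance from $j$ to the nearest free $+$ label of the isolated half-line to its left. By (b), $G_j$ is independent of the event $j\in S$. By (c), for $j\in S$ it equals the gap to the preceding point of $S$, whenever there is one. Summing $\psi_r(G_j)$ over $j\in S$ therefore gives

$$EF_r(S)=H\sigma(t)\mu(r)+O(1).$$

It remains to compare $Q$ with $F_r(S)$. Fix $k$. After time $\tau$, draw the $+$ clocks from two independent families, using the first at or ahead of $X_k$ and the second behind it. This does not change the law of the process. By (b), the event $\max S=k$ does not involve the second family. By (c), on this event $S$ is determined by the history up to time $\tau$.

Continue the paths $X_j$, $j\in S$, from time $\tau$ with the second family alone, and let $\tilde Q$ count their positions at time $r$. Given everything else, these are ordinary coalescing walks. By (11) and the monotonicity of $\psi_t$ and $\sqrt t\,\psi_t$, the conditional mean of $\tilde Q$ is $F_r(S)[1+O(t^{-1/10}\ln t)]$.

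Each true path agrees with its continuation until it meets $X_k$, so $Q\le\tilde Q+1$. The paths with $j\le k-h$ do not meet $X_k$ by time $2t$. The others contribute on average $O(h/\sqrt t)$ to $\tilde Q$, because $\psi_r(g)\lesssim g/\sqrt r$. Summing over $k$,

$$EQ=EF_r(S)\big[1+O(t^{-1/10}\ln t)\big]+O(\ln t).$$

Dividing by $H$ proves (10).

The two species are linked by the fairness of the duels. The mean number $J$ per site of duels lost during $(t,t']$ is the same for both. For either species,

$$N(t,t')-N(t',t')\le J\le N(t,t)-N(t',t).$$

The right side counts the particles present at time $t$ whose labels die by $t'$, and each lost duel kills at least one of them. The left side counts time-$t'$ positions of labels that were alive at $t$, at which no live label remains. Distinct such positions require distinct duels. For $t'\le2t$, Eq. (10) now gives

$$\mu(t')\big[\sigma(t)-\sigma(t')\big]-O(e)\le J\le\mu(t)\big[\sigma(t)-\sigma(t')\big]+O(e).\tag{12}$$

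We can now locate the phases. Define

$$Z(t)=\frac{t^{3/4}\sigma(t)}{U(\sqrt t)}\asymp t^{3/4}\sigma(t)\mu(t).$$

Equations (6) and (7) give $Z_+Z_-\lesssim1$. Apply (12) to the $+$ species, and bound $J\le C_-(t)$ using (10). When $Z_+(t)\ge1$, this yields

$$1-\frac{\sigma_+(2t)}{\sigma_+(t)}\lesssim Z_+(t)^{-2}+t^{-1/30}.\tag{13}$$

Concavity of $U$ gives $Z(2t)\ge2^{1/4}Z(t)\,\sigma(2t)/\sigma(t)$. Hence there are constants $Z_0,t_0$, independent of $p$, with the following property. If $Z_+(t)>Z_0$ at one time $t\ge t_0$, then by induction $Z_+$ grows by at least $2^{1/8}$ at each doubling of time. The losses (13) are then summable, and

$$\sigma_+(\infty)\ge\tfrac12\sigma_+(t).\tag{14}$$

Conversely, $\sigma_+(\infty)>0$ forces $Z_+\to\infty$, because $U(x)\le x$.

Say that $+$ *wins* if $\sigma_+(\infty)>0$. Influence spreads at finite speed, so $Z_+(t)$ is continuous in $p$, uniformly on bounded time intervals. The set of $p\in[0,1]$ where $+$ wins is therefore relatively open. It contains $p=1$ and is increasing by (a). It is disjoint from the set where $-$ wins, since $Z_+Z_-\lesssim1$. The two sets are thus $(p_2,1]$ and $[0,p_1)$, with $0<p_1\le p_2<1$.

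For $p>p_2$, Eqs. (4) and (7) give $M_+(\infty)=1/\sigma_+(\infty)$. Then (9) and (10) give $C_+\simeq(\pi a_+t)^{-1/2}$. By (6), $U_-$ is bounded, so $C_-\le\sigma_-$ decays at least as $1/t$. Together with (3), this proves (1).

Now let $p_1\le p\le p_2$, so that $Z_\pm\le Z_0$ for all $t\ge t_0$. By (7), $s_n\lesssim n^{-3/4}U(\sqrt n)$, and summation gives $U_\pm(x)\lesssim x^{1/4}U_\pm(\sqrt x)$. By (6), the product of these two inequalities is sharp up to constants, so each is sharp:

$$U(x)\asymp x^{1/4}U(\sqrt x),\qquad\text{and hence}\qquad U(Kx)\gtrsim K^{1/4}U(x)\quad(K,x\ge1).\tag{15}$$

Choosing a constant $K$ with $U(Kn)\ge2U(n)$ shows that $ns_n\asymp U(n)$. Consequently $Z_\pm\asymp1$, and

$$C_\pm\simeq\sigma_\pm\mu_\pm\asymp t^{-3/4},\qquad e_\pm=o(t^{-3/4}).\tag{16}$$

To obtain the amplitude, define $\rho_n$ by $\ln\hat s=\sum_{n\ge1}\rho_nz^n/n$, in analogy with Spitzer's formula [11]. Equation (4) shows that $\rho_n\ge0$, and (5) gives $\rho_n^++\rho_n^-=1-(1-q)^n$. Put $d_j=s_{j-1}-s_j\ge0$. Differentiating $\ln\hat s$ and $\ln\hat\ell$ gives

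$$ns_n=\sum_{j=0}^{n-1}s_j\rho_{n-j},\qquad\sum_{j=1}^njd_j\,\ell_{n-j}=1-\rho_n.\tag{17}$$

The second identity implies $(n-w)(s_{n-w}-s_n)\ell_w\le1$. Since $\ell_w^\pm\ge s_w^\mp\asymp1/U_\pm(w)$, Eq. (15) yields

$$\frac{s_{n-w}-s_n}{s_n}\lesssim\Big(\frac wn\Big)^{1/4}\qquad(1\le w\le n/2).\tag{18}$$

In particular, (7) sharpens to $\sigma(t)\simeq s_{Vt}$.

The remaining task is to show that the imbalance

$$\eta=\limsup_{t\to\infty}\frac{|C_+-C_-|}{C_++C_-}$$

vanishes. By (16), $\eta<1$. We first prove that $\eta$ controls the local exponent of $U$:

$$\frac{1-\eta}2-o(1)\le\frac{ns_n}{U(n)}\le\frac{1+\eta}2+o(1).\tag{19}$$

The method is a maximum principle of the type used for equations with fractional time derivatives.

For $0<\delta<1$, let $\Theta(\delta)$ be the upper limit, as $x\to\infty$, of the mean of $\rho_k^+$ over the window $(1-\delta)x<k\le x$. This function is continuous. A window splits into two windows of relative width $1-\sqrt{1-\delta}\in[\delta/2,\delta)$, so $\Theta$ cannot decrease under this replacement. Hence, for small $\delta_0$, the maximum $\theta$ of $\Theta$ over $[\delta_0,1)$ is attained at some $\delta\le2\delta_0$.

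Put $w=\lfloor\delta n\rfloor$, and let $\bar\rho_m$ be the mean of $\rho^+$ over $(m-w,m]$, with $\rho_k=0$ for $k\le0$. Let $n\to\infty$ along a sequence with $\bar\rho_n\to\theta$. Windows with $w<m\le n$ have relative width at least $w/n\to\delta$, and $\bar\rho_m\le\bar\rho_w$ for $m\le w$. Also, $\bar\rho$ changes by at most $1/w$ per step. Therefore $\bar\rho_{n-j}-\bar\rho_n\le\min(j/w,o(1))$, uniformly in $j\ge0$.

Set $I_n^\pm=\sum_js_j^\pm\rho_{n-j}^+$. For either sign, summation by parts gives

$$\frac{I_n-I_{n-w}}w=s_n\bar\rho_n+\sum_{j=1}^nd_j(\bar\rho_n-\bar\rho_{n-j})\ge(\theta-o(1))\,s_n.$$

Here we used $\sum_jd_j\min(j,m)\le U(m)$, together with $U(m)=o(ns_n)$ for $m=o(n)$. By (17), $I_n^+=ns_n^+$ and $I_n^-=U_-(n)-ns_n^-+O(1)$. Substituting these gives

$$(1-\delta)(s^+_{n-w}-s_n^+)\le\delta(1-\theta+o(1))s_n^+,\qquad s^-_{n-w}-s_n^-\ge\delta(\theta-o(1))s_n^-.$$

Now apply (12) to both species, with $t'=n/V$ and $t=(1-\delta)t'$. Since $\mu_+(t)\le(1-\delta)^{-1/2}\mu_+(t')$, we obtain

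$$\theta\,C_-(t')\le(1-\delta)^{-3/2}(1-\theta)\,C_+(t')+o(t^{-3/4}).$$

Letting $\delta_0\to0$ shows that $\Theta\le(1+\eta)/2$ everywhere. The same bound holds for $\rho^-$, so all window means of $\rho^\pm$ lie asymptotically in $[(1-\eta)/2,(1+\eta)/2]$.

Finally, summing the first identity in (17) by parts expresses $ns_n/U(n)$ as a weighted average of the means of $\rho$ over the windows $(n-j,n]$. Those with $j\le\epsilon n$ carry total weight at most $U(\epsilon n)/U(n)\lesssim\epsilon^{1/4}$. This proves (19).

The two length scales now supply a contraction, because $\mu(t)$ probes $U$ at the diffusive scale $\sqrt t$. Let $\chi$ be a standard normal variable. Equations (6) and (9) and the central limit theorem give

$$\mu_\pm(t)\simeq\frac1q\sqrt{\frac2{a_\pm t}}\;E\Big[\chi\,U_\mp\big(\chi\sqrt{2a_\pm t}\,\big);\,\chi>0\Big].\tag{20}$$

Concavity of $U$ supplies the equicontinuity and domination needed here. By (19), replacing $t$ by $Kt$, with $K>1$ fixed, multiplies each expectation by a factor asymptotically between $K^{(1-\eta)/4}$ and $K^{(1+\eta)/4}$. Thus $\ln(\mu_+/\mu_-)$ changes by at most $\beta\ln K+o(1)$, where $\beta=\eta/2$.

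We also need bounds on the product $s_n^+s_n^-$. Equation (5) at $n$ and at $2n-1$ gives $s_n^-U_+(n)\le q\le s_n^-U_+(n)+s_n^+U_-(n)$. Combining this with (19),

$$\frac{q(1-\eta)}4-o(1)\le ns_n^+s_n^-\le\frac{q(1+\eta)}2+o(1).\tag{21}$$

Suppose that $\eta>0$. Put $y=\ln(C_+/C_-)$ and $y_*=2\operatorname{artanh}\eta=\limsup|y|$. Exchanging the species if necessary, choose $t_j\to\infty$ with $y(t_j)\to y_*$. Regard the changes of $\ln\sigma_\pm$ and $\ln\mu_\pm$ between $t_j$ and $t_je^x$ as functions of $x\ge0$. By (18) and the monotonicity of $\mu$ and $\sqrt t\,\mu$, they converge along a subsequence to continuous limits.

Let $A(x)$ be the limiting decrease of $\ln(\sigma_+\sigma_-)$, $R(x)$ the limiting increase of $\ln(\mu_+/\mu_-)$, and $y(x)\le y_*$ the limit of $y$. Applying (12) on finer and finer partitions gives $e^y\,d\ln\sigma_+=d\ln\sigma_-$ in the limit. Hence

$$y(x)=y_*+R(x)+\int_0^x\tanh(y/2)\,dA.\tag{22}$$

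We have shown that $R(x)\ge-\beta x$. The function $A$ is nondecreasing, and (21) gives $A(x)\ge x-\lambda$ with $\lambda=y_*+\ln2$.

If $y_*-\beta\lambda>2\operatorname{artanh}\beta$, pick $\beta'>\beta$ with $2\operatorname{artanh}\beta'<y_*-\beta\lambda$. As long as $\tanh(y/2)\ge\beta'$, Eq. (22) gives

$$y(x)\ge y_*-\beta x+\beta'\max(0,x-\lambda)\ge y_*-\beta\lambda.$$

The condition therefore never fails, and $y(x)\to\infty$, contradicting $y\le y_*$. We conclude that $y_*-\beta\lambda\le2\operatorname{artanh}\beta$, that is,

$$(2-\eta)\operatorname{artanh}\eta\le2\operatorname{artanh}(\eta/2)+\tfrac12\eta\ln2.\tag{23}$$

But (23) is false for every $0<\eta<1$. By convexity, its right side is at most $\eta(\ln3+\frac12\ln2)<1.45\,\eta$. By the Taylor series and $\eta^4\ge\frac43\eta^2-\frac49$, its left side is at least

$$\eta\Big(2-\eta+\frac{\eta^2}3+\frac{\eta^4}5\Big)\ge\eta\Big(\frac{86}{45}-\eta+\frac{3\eta^2}5\Big)>1.49\,\eta.$$

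Therefore $\eta=0$, which means $C_+\simeq C_-$.

The amplitude now follows. By (19), $U(n)\simeq2ns_n$, so $s_n^\pm$ are regularly varying with index $-1/2$. Equations (5) and (20) become

$$s_n^+s_n^-\simeq\frac q{\pi n},\qquad\mu_\pm(t)\simeq\frac{\Gamma(1/4)}{q\sqrt{2\pi}}\,a_\pm^{-1/4}\,s^\mp_{\sqrt t}.\tag{24}$$

Since $C_\pm\simeq s^\pm_{Vt}\,\mu_\pm(t)$, all unknown factors cancel in the product:

$$C_+C_-\simeq\frac q{\pi Vt}\cdot\frac{\Gamma(1/4)^2}{2\pi q^2(a_+a_-)^{1/4}}\cdot\frac q{\pi\sqrt t}=\frac{\Gamma(1/4)^2}{2\pi^3V(a_+a_-)^{1/4}}\;t^{-3/2}.$$

Together with $C_+\simeq C_-$ and (3), this proves (2).

Although the two concentrations become equal, the asymmetry leaves a trace. By the bit construction, $\sigma_+(t)$ is proportional to the probability that a passive tracer, moving as a right-mover in the annihilation process, has met no left-mover. Put $g(n)=\sqrt n\,s_n^+$. Inserting (24) into $C_+\simeq C_-$ gives $g(t)/g(\sqrt t)\to(a_+/a_-)^{1/8}$. Iterating this relation about $\log_2\ln t$ times, we find that at criticality

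$$\sigma_\pm(t)=t^{-1/2}(\ln t)^{\pm\gamma+o(1)},\qquad\gamma=\tfrac18\log_2\frac{a_+}{a_-}.\tag{25}$$

The same estimates describe the approach to criticality. For $p$ slightly above $p_2$, let $\xi$ be the first time after $t_0$ at which $Z_+=2Z_0$. By continuity, $\xi\to\infty$ as $p\downarrow p_2$. Up to time $\xi$ both $Z_\pm$ are bounded, so (15) holds uniformly in $p$ for arguments up to $\xi$. Iterating it gives $U_+(x)=\sqrt x\,(\ln x)^{O(1)}$ in this range.

The argument leading to (16) gives $Z_+\asymp1$ up to a fixed fraction of $\xi$. Monotonicity of $\sigma_+$ and $Z_+(\xi)=2Z_0$ extend this up to $\xi$. For $t\ge\xi$, Eqs. (7) and (14) give $\sigma_+(t)\asymp U_+(t)/t\asymp U_+(\xi)/\xi$. Thus $Z_+\gtrsim1$ throughout, and (10) yields $c\asymp\sigma_+(t)/U_+(\sqrt t)$. Uniformly in $p$,

$$c(t)\asymp\begin{cases}t^{-3/4},&1\ll t\le\xi,\\[2pt] \xi^{-1/2}\,t^{-1/4}\,(\ln\xi)^{O(1)},&\xi\le t\le\xi^2,\\[2pt] t^{-1/2},&t\ge\xi^2.\end{cases}\tag{26}$$

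This establishes, for arbitrary rates, the three stages proposed in [5], with the second crossover time equal to the square of the first.

To conclude, annihilation of oppositely drifting particles has exactly two asymptotic decay laws. The $t^{-3/4}$ law holds on the boundary between the two winning phases, whether or not the species are mirror images, and its amplitude depends only on the hopping rates. Three questions remain open. We expect $p_1=p_2$, but have shown only that the critical compositions form a nonempty closed interval. We have not determined how fast $\xi$ diverges; for equal rates, [5] predicts $\xi\sim(p-\frac12)^{-2}$. Finally, the mapping (3) requires $c_0\le1/2$, so denser initial states, including the full lattice simulated in [3], need a further argument.
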